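\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Qw}{Q_{\rm w}}

\title{\bf Supersymmetric Time-dependent Black Holes\\ from Branes on Rotating Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct supersymmetric D1-D5 solutions carrying waves whose polarization
rotates along the branes, and prove that they are time-dependent black holes.
They are given in closed form, contain an arbitrary function, and approach
$\mathbb R^{1,4}\times S^1$. The metric is periodic in time, and no Killing
vector tends to a time translation at infinity. All fields are analytic outside
and across the event horizon, and the exterior has no closed causal curves.
This realizes, with a regular horizon, the fluctuating black hole proposed by
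Maeda, Ohta, Tanabe and Wakebe. The same method places the D1-D5 system on
anisotropic time-dependent plane waves while keeping its horizon analytic.
\end{abstract}

\section{Introduction}

It is a basic question about spacetime whether a black hole can depend on time
forever without becoming singular. Exact time-dependent solutions are scarce,
and supersymmetric waves are among the few that are available. A wave can be
added to an extremal brane by solving a linear equation~\cite{GV}, and branes
have been embedded in plane waves in this and related ways~\cite{HR,CDEG}.

Maeda, Ohta, Tanabe and Wakebe~\cite{MOTW} obtained intersecting branes on
dilaton-gravity plane waves of isotropic profile. They proposed that the D1-D5
system with a periodic wave, compactified along the common direction, is a
time-dependent black hole. They found finite curvature scalars at the candidate
horizon, and left open whether it is a true horizon. For equal D1 and D5
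charges their example is the travelling wave of Ref.~\cite{HM}. Scalar
invariants cannot detect such waves~\cite{KMR}, and the curvature in fact
diverges at the horizon unless the profile is constant~\cite{HY}.

Other constructions come closer. Some waves on a black hole in Taub-NUT space
pass the test of finite curvature~\cite{JSS}. For the coiffured black strings
and rings of Ref.~\cite{BRW}, either the horizon is only finitely
differentiable or the metric does not oscillate. Superstrata~\cite{SS} are
smooth and carry waves, but have no horizon. The closest earlier objects are the
black resonator strings and helical black strings of vacuum
gravity~\cite{DIMSW}. These are time-periodic with Kaluza-Klein asymptotics, but
they are not supersymmetric and were constructed perturbatively and numerically.

In this paper we give exact supersymmetric black holes with Kaluza-Klein
asymptotics which are not stationary and have analytic horizons. To our
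knowledge they are the first such solutions. We let the wave depend on the null
coordinate only through a rotation of the transverse space, and we spin the
horizon at the same rate. To make the wave decay at infinity, we put it on a
smooth supertube whose plane precesses around the hole.

Several ingredients are known. These are smooth supertubes~\cite{tube}, their
bound states with black holes~\cite{bound}, and supertubes of varying charge
density~\cite{BBGRW}. Coordinate transformations depending on a null coordinate
have been used to add momentum to horizonless geometries~\cite{desc}. The effect
of multipole moments on the smoothness of extremal horizons is explained in
Refs.~\cite{smooth}. The new points are the co-rotating construction, the
solution for a supertube tilted against the rotation, and the proof of its
global properties.

The plan is as follows. In sect.~2 we recall the supersymmetry equations and
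introduce the rotating frame. In sect.~3 we solve them, first for a black string
on a plane wave and then for a black string with a supertube. In sect.~4 we
prove that the second solution is a regular time-dependent black hole.
Sect.~5 contains concluding remarks.

\section{D1-D5 system in a rotating frame}

The D1-D5 sector of type IIB supergravity on $T^4$ has the action
\begin{equation}
I=\frac{1}{16\pi G_6}\int d^6x\sqrt{-g}\left[{\cal R}-(\pa\Phi)^2
-\frac1{12}e^{2\Phi}F^2\right],
\label{action}
\end{equation}
where $F$ is the RR three-form. The ten-dimensional Einstein metric is
$e^{-\Phi/2}ds_6^2+e^{\Phi/2}ds^2(T^4)$. We take the fields
\begin{align}
ds_6^2&=H^{-1}\left[-2U(dv+k)+KU^2\right]+H\,dx\cdot dx,\qquad
U=du+\beta,\quad H=\sqrt{Z_1Z_5},\nonumber\\
e^{2\Phi}&=\frac{Z_1}{Z_5},\qquad
F=d\left[Z_1^{-1}U\wedge(dv+k)\right]-*dZ_5+U\wedge\Theta .
\label{ansatz}
\end{align}
Here $x\in\mathbb R^4$ and $r=|x|$. The functions $Z_A$ $(A=1,5)$ and $K$, the
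one-forms $\beta$ and $k$, and the two-form $\Theta$ depend only on $x$. Norms,
dot products, $\nabla$ and $*$ refer to flat $\mathbb R^4$, with
$d*dZ=(\nabla^2Z)\,d^4x$.

We use the following known result~\cite{GMR,BGSW}. The fields \eqref{ansatz}
solve all field equations and admit four Killing spinors if $\Theta$ is closed,
$\Theta$ and $d\beta$ are self-dual, and
\begin{equation}
\nabla^2Z_A=*(\Theta\wedge d\beta),\qquad
\nabla^2K=*(\Theta\wedge\Theta),\qquad
(1+*)dk=(Z_1+Z_5)\Theta+K\,d\beta .
\label{bps}
\end{equation}
This is sects.~2 and 3 of Ref.~\cite{BGSW} with $u\leftrightarrow v$,
${\cal F}=-K$ and $2\Theta_1=2\Theta_2=\Theta$. That paper uses the opposite
signature and the opposite sign for $*$ on one-forms.

The black hole candidate of Ref.~\cite{MOTW} has $\beta=k=\Theta=0$ and
$K=2\Qw(u)/r^2$. Its difficulty is that a regular coordinate on the horizon
differs from $u$ by a multiple of $\ln r$, so a periodic function of $u$
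oscillates infinitely often on the way in. We therefore keep the fields
independent of $u$, and put the time dependence into the relation between $x$
and the inertial coordinates at infinity.

Let $\zeta_1=x^1+ix^2=|\zeta_1|e^{i\phi}$ and
$\zeta_2=x^3+ix^4=|\zeta_2|e^{i\psi}$. For a constant $\Omega>0$ we define
\begin{equation}
\xi=\Omega\,\re(\zeta_1d\zeta_2-\zeta_2d\zeta_1),\qquad
\eta_\pm=|\zeta_1|^2d\phi\pm|\zeta_2|^2d\psi,\qquad
W=\zeta_1\zeta_2,\quad Y=\im W .
\end{equation}
As a vector field, $\xi=Mx$ is the rotation $\delta\zeta_1=-\Omega\bar\zeta_2$,
$\delta\zeta_2=\Omega\bar\zeta_1$. It satisfies $M^2=-\Omega^2$ and leaves $Y$
invariant. The constant two-form $d\xi=2\Omega\,\re(d\zeta_1\wedge d\zeta_2)$ is
self-dual, and
\begin{equation}
*(d\xi\wedge d\xi)=8\Omega^2,\quad \iota_xd\xi=2\xi,\quad
\iota_{\nabla Y}d\xi=2\Omega\eta_-,\quad \xi\cdot\eta_-=2\Omega Y,\quad
\xi\cdot\eta_+=0 .
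\label{xi}
\end{equation}
Throughout the paper we set
\begin{equation}
\Theta=-d\xi,\qquad x_\infty=e^{Mu}x .
\end{equation}
For $Z_A=1$, $\beta=0$, $k=-\xi$ and $K=c+\Omega^2r^2$ one finds $F=0$ and
$ds_6^2=-2du\,dv+c\,du^2+dx_\infty^2$. Thus $\Theta$ is the Coriolis term of a
rotating frame, and $x_\infty$ are the inertial coordinates.

The Coriolis source in the equation for $k$ is integrated by the identity
\begin{equation}
(1+*)\,d\,(\iota_{\nabla G}\,d\xi)=(\nabla^2G)\,d\xi ,
\label{cor}
\end{equation}
valid for any function $G$. Indeed, $d\iota_{\nabla G}d\xi$ is the
anticommutator of the Hessian of $G$ with the matrix $d\xi$. The traceless part
of the Hessian gives an anti-self-dual form, and the trace gives
$\frac12(\nabla^2G)d\xi$.

\section{Solutions with rotating waves}

\subsection{Single black string}

We first take $\beta=0$. With $G=\frac14r^2+\frac12(Q_1+Q_5)\ln r$ in
\eqref{cor}, Eqs.~\eqref{bps} are solved by
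\begin{equation}
Z_A=1+\frac{Q_A}{r^2},\quad
K=c+\Omega^2r^2+\frac{\Qw}{r^2}+x\cdot Sx,\quad
k=-\Big(1+\frac{Q_1+Q_5}{r^2}\Big)\xi ,
\label{pw}
\end{equation}
where $Q_A,\Qw>0$ and $S$ is a constant traceless symmetric matrix. In the
inertial coordinates the metric reads
\begin{align}
ds_6^2&=H^{-1}\Big[-2du\Big(dv+\frac{Q_1Q_5}{r^4}Mx_\infty\cdot dx_\infty\Big)
+K_\infty du^2\Big]+H\,dx_\infty^2,\nonumber\\
K_\infty&=c-\Omega^2(Q_1+Q_5)+\frac{\Qw+\Omega^2Q_1Q_5}{r^2}
+x_\infty\cdot e^{Mu}Se^{-Mu}x_\infty .
\end{align}
This is the rotating black string~\cite{BMPV} with a wave of the type of
Refs.~\cite{GV,HR}. The background plane wave is anisotropic, and its profile
depends on $u$ whenever $[M,S]\neq0$. The special feature is that the spin
$\Omega Q_1Q_5$ is tied to the frequency of the wave. We show in sect.~4.3 that
the horizon is then analytic. However, this wave grows at infinity.

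\subsection{Black string with a supertube}

To obtain a wave which decays, we add a ring at $|\zeta_1|=1$, $\zeta_2=0$. Its
radius is our unit of length. We use spheroidal coordinates $p\ge0$,
$0\le\chi\le1$:
\begin{equation}
|\zeta_1|^2=s(1-\chi),\quad |\zeta_2|^2=p\chi,\qquad
s\equiv1+p,\quad \Sigma\equiv p+\chi,\quad r^2=s-\chi,
\end{equation}
\begin{equation}
dx\cdot dx=\Sigma\left[\frac{dp^2}{4ps}+\frac{d\chi^2}{4\chi(1-\chi)}\right]
+s(1-\chi)d\phi^2+p\chi\,d\psi^2 .
\end{equation}
The ring is at $\Sigma=0$. Since $\Sigma^2=(r^2-1)^2+4|\zeta_2|^2$, the
functions $\Sigma$, $s$ and $\chi$ are analytic in $x$ away from it. We identify
$u\sim u+2\pi R$, put $n\equiv R\Omega$, and take the Kaluza-Klein monopole
field of the round supertube~\cite{tube},
\begin{equation}
\beta=R\,\frac{(1-\chi)d\phi-\chi d\psi}{\Sigma}.
\label{beta}
\end{equation}
The rotation $\xi$ does not preserve the plane of the ring. This tilt is the
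source of the time dependence.

The two-forms
\begin{equation}
E_1=\frac{dp\wedge d\psi}{s}-\frac{d\chi\wedge d\phi}{\chi},\qquad
E_2=\frac{dp\wedge d\phi}{p}+\frac{d\chi\wedge d\psi}{1-\chi}
\end{equation}
are self-dual, and $d\beta=R\Sigma^{-2}[s\chi E_1-p(1-\chi)E_2]$. For a one-form
$a=a_\phi d\phi+a_\psi d\psi$ with coefficients depending on $p$ and $\chi$,
\begin{equation}
(1+*)da=(s\,\pa_pa_\psi-\chi\,\pa_\chi a_\phi)E_1
+\big(p\,\pa_pa_\phi+(1-\chi)\pa_\chi a_\psi\big)E_2 .
\end{equation}
Writing ${\cal A}\equiv(1-\chi)d\phi/\Sigma$, we find by substitution
\begin{equation}
(1+*)d{\cal A}=\frac{d\beta}{R},\qquad
(1+*)d\frac{\eta_-}{\Sigma}=r^2\frac{d\beta}{R},\qquad
(1+*)d\frac{\eta_+}{r^2\Sigma}=\frac1{r^2}\frac{d\beta}{R}.
\label{three}
\end{equation}

Next let $\tau\equiv\zeta_1/s$, so that $1-|\tau|^2=\Sigma/s$. The squared
distance from $x$ to the point $\phi'$ of the ring is
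$s|1-\tau e^{-i\phi'}|^2$. By Poisson's formula, a charge density $q_A(\phi)$ on
the ring therefore produces the harmonic function $\hat q_A(\tau)/\Sigma$, where
$\hat q_A$ is the harmonic extension of $q_A$ to the unit disk. In particular
the Cartesian components ${\cal A}_1+i{\cal A}_2=i\tau/\Sigma$ are harmonic.
Hence
\begin{equation}
\nabla^2(\xi\cdot{\cal A})=2\pa_i\xi_j\,\pa_i{\cal A}_j
=\frac{1}{2R}*(d\xi\wedge d\beta),\qquad
\xi\cdot{\cal A}=\frac{\Omega Y}{s\Sigma}.
\end{equation}
The first two equations in \eqref{bps} are thus solved by
\begin{equation}
Z_A=1+\frac{Q_A}{r^2}+\frac{\hat q_A(\tau)}{\Sigma}-\frac{2nY}{s\Sigma},
\qquad
K=c+\Omega^2r^2+\frac{\Qw}{r^2}.
\label{ZK}
\end{equation}

It remains to solve $\nabla^2G=Z_1+Z_5$. For any function $a(s)$ we have
\begin{equation}
\nabla^2\big(\zeta_1^m\zeta_2^l\,a\big)=\frac{4\zeta_1^m\zeta_2^l}{\Sigma}
\Big[ps\,a''+\big((m+1)p+(l+1)s\big)a'\Big].
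\end{equation}
This gives $\nabla^2\ln s=4/\Sigma$, $\nabla^2\tau^m=-4m\tau^m/\Sigma$ and
$\nabla^2(Y/s)=-8Y/(s\Sigma)$. Let $\bar q_A$ be the mean of $q_A$. Write
$\hat q_1+\hat q_5=\bar q_1+\bar q_5+\re f(\tau)$ with $f$ holomorphic and
$f(0)=0$, and define $\tilde f$ by $\tau\tilde f'=-f/4$. Then
\begin{equation}
G=\frac{r^2}{4}+\frac{Q_1+Q_5}{2}\ln r+\frac{\bar q_1+\bar q_5}{4}\ln s
+\re\tilde f(\tau)+\frac{nY}{2s}.
\end{equation}
Its gradient is
\begin{equation}
\nabla G=\frac12\Big(1+\frac{Q_1+Q_5}{r^2}\Big)x+\frac{B}{4s}\nabla s
+\frac{\re(\tilde f'\nabla\zeta_1)+\frac n2\nabla Y}{s},\qquad
B\equiv\hat q_1+\hat q_5-\frac{2nY}{s}.
\label{gradG}
\end{equation}
By \eqref{cor} and \eqref{three}, the last equation in \eqref{bps} is solved by
\begin{equation}
k=k_0-\iota_{\nabla G}\,d\xi,\qquad
k_0=R\left(c\,{\cal A}+\Omega^2\frac{\eta_-}{\Sigma}
+\Qw\frac{\eta_+}{r^2\Sigma}\right).
\label{k}
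\end{equation}
Eqs.~\eqref{beta}, \eqref{ZK} and \eqref{k} complete the solution.

\section{A time-dependent black hole}

We now restrict the parameters of sect.~3.2. Let $n$ be a positive integer,
$Q_A>n$ and $c,\Qw>0$. Let $q_1(\phi)$ and $q_5(\phi)$ be positive, real
analytic and of period $\pi$. We require
\begin{gather}
q_1(\phi)\,q_5(\phi)=q^2\equiv R^2(c+\Omega^2+\Qw),
\label{c1}\\
c\,Q_*\ge\Omega^2L^2,
\label{c2}\\
\bar q_1\ne\bar q_5,\qquad Q_1+\bar q_1\neq Q_5+\bar q_5,
\label{c3}
\end{gather}
where
\begin{equation}
Q_*\equiv\sqrt{(Q_1-n)(Q_5-n)},\qquad
L\equiv Q_1+Q_5+2n+\max(q_1+q_5)+\tfrac12\max_{|\tau|=1}|f| .
\end{equation}

Our main result is the following. {\em Under these conditions the solution is
analytic everywhere in $r>0$, including the ring, and has a global time function
there. It extends analytically through an event horizon at $r=0$, of topology
$S^1\times S^3$ and area $4\pi^3R\sqrt{Q_1Q_5\Qw}$. It is asymptotic to
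$\mathbb R^{1,4}\times S^1$ and periodic in time, and it has no Killing vector
which tends to a timelike translation at infinity.}

The conditions leave an arbitrary function. Take any $n$ and any positive
analytic $e(\phi)$ of period $\pi$ such that $e$ and $1/e$ have different means.
Put $q_1=\lambda e$, $q_5=\lambda/e$, $Q_A=\lambda$, $R^2c=\lambda^2/2$ and
$R^2\Qw=\lambda^2/2-n^2$. Then \eqref{c1} and \eqref{c3} hold. So does
\eqref{c2} for large $\lambda$, since $R^2cQ_*\sim\lambda^3/2$ while
$n^2L^2=O(\lambda^2)$. An example with constant densities is $n=1$, $q_1=200$,
$q_5=50$, $Q_1=Q_5=101$, $R^2c=5000$ and $R^2\Qw=4999$.

\subsection{Absence of closed timelike curves}

The numbers $s\chi$ and $p(1-\chi)$ have sum $\Sigma$ and product $|W|^2$, so
$|Y|\le\Sigma/2$. Together with $r^2\le s$ this gives
\begin{equation}
Z_A\ge1+\frac{Q_A-n}{r^2}+\frac{\hat q_A}{\Sigma}>0 .
\end{equation}
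Since $\hat q_A$ is a Poisson average of $q_A$, the Cauchy-Schwarz inequality
and \eqref{c1} give $\hat q_1\hat q_5\ge q^2$. Using the same inequality again,
we obtain
\begin{equation}
H\ge1+\frac{Q_*}{r^2}+\frac q\Sigma .
\label{Hb}
\end{equation}

The three one-forms in $k_0$ have norms at most $1/\Sigma$, $r/\Sigma$ and
$1/(r\Sigma)$. The Cauchy-Schwarz inequality with weights $c$, $\Omega^2$ and
$\Qw$ gives
\begin{equation}
|k_0|\le\frac q\Sigma\sqrt K .
\label{kb}
\end{equation}
In \eqref{gradG} we use $|\nabla s|^2=4ps/\Sigma\le4s$, $|\nabla Y|=r$,
$2|Y|\le r^2\le s$ and $s\geq1$. We also have
$|\tilde f'|\le\frac14\max|f|$ by the Schwarz lemma. It follows that
\begin{equation}
|\iota_{\nabla G}d\xi|=2\Omega|\nabla G|\le\Omega\Big(r+\frac Lr\Big).
\label{Gb}
\end{equation}
Combining \eqref{Hb}--\eqref{Gb}, we find
\begin{equation}
H\sqrt K-|k|\ \ge\ m(r)\equiv\Big(1+\frac{Q_*}{r^2}\Big)\sqrt K
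-\Omega\Big(r+\frac Lr\Big).
\end{equation}
Because $L\ge2Q_*$, condition \eqref{c2} implies $c\ge2\Omega^2L$. Therefore
\begin{equation}
\Big(1+\frac{Q_*}{r^2}\Big)^2K>\Omega^2r^2+c+\frac{2cQ_*}{r^2}
\ge\Omega^2\Big(r+\frac Lr\Big)^2,
\end{equation}
and $m(r)>0$. The inverse metric then satisfies
\begin{equation}
g^{vv}=-\frac{H^2K-|k|^2}{H}\le-m(r)\sqrt K<0 .
\end{equation}
This bound persists on the ring by continuity, once the metric is shown to be
regular there. Thus $v$ is a time function on the whole exterior, and there are
no closed causal curves in it.

\subsection{Regularity at the ring}

We introduce $\alpha=u/R$, $\gamma=\psi-\alpha$ and
\begin{equation}
w_1=\sqrt p\,e^{i\alpha},\qquad w_2=\sqrt\chi\,e^{i\gamma},\qquad
w_3=\sqrt{1-\chi}\,e^{i\phi}.
\end{equation}
These parameterize $\mathbb C\times S^3$, and $\zeta_1=\sqrt s\,w_3$,
$\zeta_2=w_1w_2$ are analytic functions on it. We define the exterior to be
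$\mathbb R_v\times\mathbb C\times S^3$ with the set $r=0$ removed. The ring is
at $w_1=w_2=0$, where $(v,\phi,w_1,w_2)$ are regular coordinates.

The forms $p\,d\alpha$, $\chi d\gamma$, $dp\wedge d\alpha$ and
$d\chi\wedge d\gamma$ are analytic. So are the one-forms
\begin{equation}
\mu=p\,d\alpha-\chi d\gamma,\qquad \nu=(1-\chi)d\phi,\qquad
\Lambda=\mu+\nu,\qquad \bar\Lambda=\mu-\nu,
\end{equation}
and the standard metric on $\mathbb H^2\times S^3$,
\begin{equation}
g_5=\frac{dp^2}{4ps}+p\,d\alpha^2+\frac{d\chi^2}{4\chi(1-\chi)}
+\chi d\gamma^2+(1-\chi)d\phi^2 .
\end{equation}
One checks that $U=R\Lambda/\Sigma$ and
$dx\cdot dx=\Sigma g_5-\Lambda\bar\Lambda$. The functions $N_A\equiv\Sigma Z_A$
are analytic and positive, so the dilaton is analytic. With $P\equiv N_1N_5$ the
metric becomes
\begin{equation}
ds_6^2=\sqrt P\,g_5+\frac{\Lambda\,(\Xi-2R\,dv)}{\sqrt P},\qquad
\Xi\equiv-2Rk+\frac{R^2K\Lambda-P\bar\Lambda}{\Sigma}.
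\label{ringmet}
\end{equation}
Since $\Lambda$ never vanishes, this is an analytic Lorentzian metric provided
that the one-form $\Xi$ is analytic.

Let $\simeq$ denote equality up to terms analytic at the ring. By \eqref{c1},
$\hat q_1\hat q_5-q^2$ vanishes on $|\tau|=1$, so it is an analytic multiple of
$1-|\tau|^2=\Sigma/s$. Hence
\begin{equation}
\frac P\Sigma\simeq\frac1\Sigma\Big(q^2-\frac{2nBY}{s}\Big).
\label{P}
\end{equation}
In \eqref{gradG} only $\nabla s$ is singular at the ring. From
$\nabla s=(4ps/\Sigma)\pa_p$ we obtain
\begin{equation}
\iota_{\nabla s}(d\zeta_1\wedge d\zeta_2)
=\frac{2W}{\Sigma}\,(p\,d\ln\zeta_2-s\,d\ln\zeta_1)
=\frac{2iW\bar\Lambda}{\Sigma}+2\sqrt s\,w_1(w_3dw_2-w_2dw_3).
\end{equation}
Thus $k\simeq k_0+\Omega BY\bar\Lambda/(s\Sigma)$, and the terms containing $BY$
cancel in $\Xi$. Using \eqref{c1} for $q^2$, we are left with
\begin{equation}
\Xi\simeq\frac{R^2}{\Sigma}\Big[c\,(\Lambda-\bar\Lambda-2\nu)
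+\Omega^2(r^2\Lambda-\bar\Lambda-2\eta_-)
+\frac{\Qw}{r^2}(\Lambda-r^2\bar\Lambda-2\eta_+)\Big].
\end{equation}
Here $\eta_\pm=s\nu\pm p\chi(d\alpha+d\gamma)$. The three round brackets are
therefore equal to
\begin{equation}
0,\qquad \Sigma\,(p\,d\alpha+\chi d\gamma-\nu),\qquad
-\Sigma\,(p\,d\alpha+\chi d\gamma+\nu),
\end{equation}
respectively. Hence $\Xi$ is analytic.

We turn to the three-form. The definition of $\Xi$ gives
$R\Lambda\wedge k\simeq(P/\Sigma)\,\mu\wedge\nu$, so that
\begin{equation}
F\simeq T[Z_5]-U\wedge d\xi,\qquad T[Z]\equiv d(Z\mu\wedge\nu)-*dZ .
\end{equation}
We have $\mu\wedge\nu=\Sigma(d\alpha+\chi d\gamma)\wedge d\phi
+s\chi\,d\phi\wedge d\psi$ and
$d^4x=-\frac\Sigma4dp\wedge d\chi\wedge d\phi\wedge d\psi$. For any function
$N(x)$, with subscripts denoting derivatives, these give
\begin{align}
T\Big[\frac N\Sigma\Big]={}&d\big[N(d\alpha+\chi d\gamma)\wedge d\phi\big]
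+\frac14dp\wedge d\chi\wedge
\Big[\frac{N_\phi\,d\psi}{s(1-\chi)}-\frac{N_\psi\,d\phi}{p\chi}\Big]\nonumber\\
&+\frac1\Sigma\Big[s(pN_p+\chi N_\chi)\,d\chi
+\chi\big(sN_p-(1-\chi)N_\chi\big)dp\Big]\wedge d\phi\wedge d\psi .
\label{T}
\end{align}
The part $1+Q_5/r^2$ of $Z_5$ contributes only analytic terms. For
$N=\hat q_5(\tau)$ we have $N_\psi=0$ and $sN_p=(1-\chi)N_\chi$. Then \eqref{T}
reduces to
\begin{equation}
d(N\chi\,d\gamma\wedge d\phi)
+(N_p\,dp\wedge d\alpha-N_\chi\,d\chi\wedge d\gamma)\wedge d\phi
+\frac{N_\phi\,dp\wedge d\chi\wedge(d\alpha+d\gamma)}{4s(1-\chi)},
\end{equation}
which is analytic. The rest of $F$ is $2n$ times the real part of
\begin{equation}
T\Big[\frac{iW}{s\Sigma}\Big]-\frac{\Lambda\wedge d\zeta_1\wedge d\zeta_2}{\Sigma}
=d\left\{\frac Ws\Big[\frac{dp\wedge d\alpha+d\chi\wedge d\gamma}{2}
-\mu\wedge d\ln w_3\Big]\right\}.
\end{equation}
This identity follows from \eqref{T} with $N=iW/s$, for which $2psN_p=N$,
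$2\chi(1-\chi)N_\chi=(1-2\chi)N$ and $N_\phi=N_\psi=iN$. Its right-hand side is
analytic because $W=\sqrt s\,w_1w_2w_3$. Thus all fields are analytic at the
ring.

\subsection{Horizon}

Near $r=0$ we use the fibre coordinate $u'=u-R\psi$. Then $U=du'+\beta'$ with
\begin{equation}
\beta'=\frac R\Sigma\Big(\frac{|\zeta_1|^2d\phi}{s}
+\frac{|\zeta_2|^2d\psi}{\chi}\Big).
\end{equation}
Since $q_A$ has period $\pi$, all fields are invariant under $x\to-x$. The
quantities $Z_A-Q_A/r^2$, $K-\Qw/r^2$ and $\beta'$ are analytic at $x=0$. So is
$k$, apart from the terms $R\Qw\eta_+/(r^2\Sigma)-(Q_1+Q_5)\xi/r^2$. The solution
\eqref{pw} has the same structure, with $u'=u$ and $\beta'=0$, so the extension
below applies to it as well.

Put $X=r^2$. An analytic function or form which is invariant under $x\to-x$ is
analytic in $X$ and the angles of $S^3$. The forms $\eta_+/r^2$ and $\xi/r^2$
are one-forms on $S^3$. Hence $\beta'$, $k$, $XZ_A$, $h\equiv XH$ and
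$\hat K\equiv XK$ are analytic at $X=0$. Moreover
\begin{equation}
h^2=Q_1Q_5+h_1X+O(X^2),\qquad \hat K=\Qw+cX+O(X^2),
\end{equation}
where $h_1$ is a constant. We define new coordinates by
\begin{equation}
du'=d\tilde u-b\,\frac{dX}{X},\qquad
dv=d\tilde v-(b\Qw+b_1X)\frac{dX}{X^2},
\end{equation}
with $b=\frac12\sqrt{Q_1Q_5/\Qw}$ and $b_1=(h_1+4b^2c)/(8b)$. Writing
$\tilde U=d\tilde u+\beta'$, we obtain
\begin{align}
h\,ds_6^2={}&\hat K\tilde U^2+2(b\,dX-X\tilde U)(d\tilde v+k)
+2\Big(b_1-b\,\frac{\hat K-\Qw}{X}\Big)\tilde U\,dX\nonumber\\
&+\Big(\frac{h^2}{4}+b^2\hat K-2b^2\Qw-2bb_1X\Big)\frac{dX^2}{X^2}
+h^2d\Omega_3^2 .
\end{align}
The last bracket is $O(X^2)$ by the choice of $b$ and $b_1$. The metric is
therefore analytic at $X=0$, and the term $2b\,dX\,d\tilde v$ makes it
non-degenerate. The dilaton is analytic too.

In $F$, the term $*d(Q_5/r^2)$ is a constant multiple of the volume form of
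$S^3$. The only other terms which could be singular are
\begin{equation}
-\frac{b\Qw}{Q_1}\,d\beta'\wedge\frac{dX}{X}+b\,\frac{dX}{X}\wedge d\xi .
\end{equation}
They are analytic, because the components of $\beta'$ and $\xi$ along $S^3$ are
$O(X)$. Hence the whole solution continues analytically to $X<0$. The Killing
spinors obey linear equations with analytic coefficients, so they also extend
over the ring and across $X=0$.

On $X=0$ we have $g(\pa_v,\cdot)=b\,dX/h$. This surface is thus null, and
future-directed causal curves can cross it only towards $X<0$. Its cross
section has the metric
\begin{equation}
\frac{\Qw}{\sqrt{Q_1Q_5}}\,d\tilde u^2+\sqrt{Q_1Q_5}\,d\Omega_3^2,
\end{equation}
whose area is $4\pi^3R\sqrt{Q_1Q_5\Qw}$.

Conversely, take any path in $\mathbb R^4$ which avoids the ring and the origin
and goes to infinity. Lift it to spacetime so that $U=1$ on its tangent, and so
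that $dv+k$ is large on it. By \eqref{ansatz} the lift is timelike and
future-directed. Thus every exterior point can send a signal to infinity (a
point of the ring first moves off it). We conclude that $X=0$ is the future
event horizon.

\subsection{Asymptotic region}

At large $r$ we have $s,\Sigma=r^2+O(1)$, $\hat q_A=\bar q_A+O(r^{-2})$ and
$\beta=R\eta_-/r^4+O(r^{-5})$, where forms are measured by their Cartesian
components. Put $\bar Q\equiv Q_1+Q_5+\bar q_1+\bar q_5$ and
$\epsilon\equiv\xi\cdot\beta=2nY/r^4+O(r^{-4})$. By \eqref{xi}, the terms
$n\Omega\eta_-/r^2$ cancel between the two parts of \eqref{k}, and we find
\begin{equation}
H^2=1+\frac{\bar Q}{r^2}-2\epsilon+O(r^{-4}),\qquad
k=-(H^2+\epsilon)\,\xi+O(r^{-3}).
\end{equation}
Let $D=e^{-Mu}dx_\infty$, so that $dx=D-\xi\,du$ and
$U=(1-\epsilon)du+\beta\cdot D$. The coefficients of $du^2$ and of $2\,du\,D$ in
$H\,ds_6^2$ are
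\begin{align}
(1-\epsilon)^2K+2(1-\epsilon)\,k\cdot\xi+H^2|\xi|^2
&=c-\Omega^2\bar Q+O(r^{-2}),\nonumber\\
-(1-\epsilon)k-H^2\xi+\big[(1-\epsilon)K+k\cdot\xi\big]\beta&=O(r^{-3}).
\end{align}
The other components differ from their flat values by $O(r^{-2})$. The constant
$c_\infty\equiv c-\Omega^2\bar Q$ is positive, since $c\ge2\Omega^2L$ and
$L\ge\bar Q$. Setting $v=\sqrt{c_\infty}\,t$ and $\sqrt{c_\infty}\,u=t-z$, we
obtain
\begin{equation}
ds_6^2=-dt^2+dz^2+dx_\infty\cdot dx_\infty+O(r^{-2}).
\end{equation}
Also $\Phi=O(r^{-2})$. The terms $du\wedge d\xi$ cancel in $F$, which is then
$O(r^{-2})$ in these coordinates.

Because $n$ is an integer, $e^{2\pi RM}=1$. The identification of $u$ is
therefore just $z\sim z+2\pi R\sqrt{c_\infty}$ at fixed $t$ and $x_\infty$, with
no twist. The fields depend on $t-z$ through $x=e^{-Mu}x_\infty$, so they are
periodic in $t$. Seen from infinity, the plane of the ring precesses.

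\subsection{Time dependence}

We finally show that no choice of coordinates makes the solution stationary.
The stress tensor of $F$ is traceless in six dimensions, so the Einstein
equations give ${\cal R}=(\pa\Phi)^2$. For a function $I(x)$ the
six-dimensional norm is $(\pa I)^2=H^{-1}|\nabla I|^2$.

From $1/\Sigma=r^{-2}+(|\zeta_1|^2-|\zeta_2|^2)/r^6+O(r^{-6})$ we obtain
\begin{equation}
Z_1-Z_5=\frac{\Delta}{r^2}\Big[1+\frac{\Pi}{r^4}+O(r^{-4})\Big],\qquad
\Delta\,\Pi=(\bar q_1-\bar q_5)(|\zeta_1|^2-|\zeta_2|^2)+\re(a_2\zeta_1^2).
\end{equation}
Here $\Delta=Q_1+\bar q_1-Q_5-\bar q_5$, and $a_2$ is the second Fourier
coefficient of $q_1-q_5$. The derivatives along $\xi$ are
\begin{equation}
\xi(|\zeta_1|^2-|\zeta_2|^2)=-4\Omega\,\re(\zeta_1\zeta_2),\qquad
\xi(\zeta_1^2)=-2\Omega\zeta_1\bar\zeta_2 .
\end{equation}
By \eqref{c3}, $\xi(\Pi)$ is therefore a non-zero quadratic polynomial.

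All our scalars have convergent expansions in $r^{-2}$, with coefficients which
are functions on $S^3$. Say that $I$ has type $(l,\kappa)$ if
\begin{equation}
I=\frac{C}{r^{2l}}\Big[1+\frac{j}{r^2}+\kappa\frac{\Pi}{r^4}+O(r^{-4})\Big],
\end{equation}
where $C\ne0$ and $j$ is a $\xi$-invariant function on $S^3$. The $r^{-2}$ term
of $H$ is $\xi$-invariant, and angular derivatives enter $|\nabla I|^2$ only at
relative order $r^{-4}$. Hence, for $l\ne0$, $(\pa I)^2$ has type
$(2l+1,\,2\kappa(l+1)/l)$.

Now $\Phi$ has type $(1,1)$. So ${\cal R}$ has type $(3,4)$, and
$(\pa{\cal R})^2$ has type $(7,32/3)$. The curvature invariant
\begin{equation}
J\equiv\frac{(\pa{\cal R})^2}{{\cal R}^{7/3}}
\end{equation}
then has type $(0,4/3)$.

Let $V$ be a Killing vector whose components $V^i_\infty$ along $x_\infty$ are
$o(r)$. It acts on $x$ by $e^{-Mu}V_\infty-V^u\xi$, and it annihilates $J$.
Since $\nabla J=O(r^{-3})$, we find
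\begin{equation}
0=V(J)=-V^u\Big[\frac{4C}{3}\,\frac{\xi(\Pi)}{r^4}+O(r^{-4})\Big]+o(r^{-2}).
\end{equation}
Thus $V^u\to0$ in every direction in which $\xi(\Pi)\neq0$. Every timelike
translation has constant $V^u\ne0$, and so does $\pa_z$. Hence the metric is
neither stationary nor uniform along the circle. This completes the proof of the
main result.

There is no conflict with the $u$-independence of \eqref{ansatz}. The Killing
vector $\pa_u$ at fixed $x$ is helical, and its squared norm grows like
$\Omega^2r^2$. Its combinations with the null vector $\pa_v$ can be timelike
only within a bounded range of $r$.

\section{Concluding Remarks}

We have constructed exact supersymmetric D1-D5 solutions which are
time-dependent black holes. For this family we can answer the questions of
Ref.~\cite{MOTW} about the existence and nature of the horizon. A true event
horizon exists, and the spacetime is analytic across it. Its cross section is
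that of the static black string, so the entropy does not fluctuate. The time
dependence is carried by the exterior, where a smooth supertube precesses in
step with the spin of the hole. The same co-rotation gives analytic horizons on
anisotropic time-dependent plane waves.

The result has a narrower scope than the local solutions of Ref.~\cite{MOTW} in
two respects. It concerns the D1-D5 system only. Also, the dependence on $u$ is
a uniform rotation, and the arbitrary function describes the charge density
around the ring. Conditions \eqref{c2} and \eqref{c3} are sufficient, and we do
not claim that they are necessary. For the plane-wave solution \eqref{pw} we
have established only the analytic extension, not the global causal structure.

It would be interesting to allow rings of arbitrary shape, to study stability,
and to see whether these black holes are extremal limits of charged versions of
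the resonator strings of Ref.~\cite{DIMSW}.

\end{document}
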